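\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hol}{Hol}

\title{A Short Proof of Cyclicity \\ for Random Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Abakumov and Poltoratski that a
power series in $H^2$ with independent coefficients is, apart from a degenerate
case, almost surely cyclic for the backward shift. The same idea gives their
theorems on global and local pseudocontinuation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A power series with independent random coefficients usually has its circle of
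convergence as a natural boundary. This principle goes back to Borel. It was
proved for particular distributions by Steinhaus and by Paley and Zygmund, and
Ryll-Nardzewski \cite{RN} found its general form; see \cite[Chapter 4]{K}.
More recently, Breuer and Simon \cite{BS} and Dostoglou and Valettas \cite{DV}
gave conditions under which even the integral means of the series are unbounded
near every arc of that circle.

For series in the Hardy space $H^2$ of the unit disk $\DD$, operator theory
suggests a different strengthening. The backward shift
$$Bf=\frac{f-f(0)}{z}$$
is the adjoint of multiplication by $z$ on $H^2$. Write $E_f$ for the closed
linear span of $f,Bf,B^2f,\dots$, and call $f$ cyclic if $E_f=H^2$. (Since $B$
is onto, starting the orbit at $Bf$ gives the same notion.) Douglas, Shapiro and
Shields \cite{DSS} identified the non-cyclic vectors as the functions that have
a pseudocontinuation into the exterior of the disk. Nikolski and Sarason asked
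whether a random element of $H^2$ is cyclic, and Abakumov and Poltoratski gave
the following answer.

\begin{theorem}[\cite{AP}]\label{t1}
Let $X_0,X_1,\dots$ be independent complex random variables such that
$F(z)=\sum_{n\ge0}X_nz^n$ lies in $H^2$ almost surely. Put
\begin{equation}\label{e1}
\epsilon_n=1-\max_{a\in\CC}P(X_n=a).
\end{equation}

(i) If $\sum\epsilon_n=\infty$, then $F$ is almost surely cyclic.

(ii) If $\sum\epsilon_n<\infty$, then $F$ almost surely differs by a polynomial
from a fixed, non-random function $F_0\in H^2$.
\end{theorem}

\begin{remark}
No symmetry or moment condition is imposed, and the $X_n$ may have atoms. The
theorem also applies when the radius of convergence is larger than $1$ or
infinite. The proof below treats all radii at once.
\end{remark}

The argument in \cite{AP} first passes to pseudocontinuations by means of
\cite{DSS} and shows that their existence is an event. It then constructs an
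arithmetically thin set of indices on which $\sum\epsilon_n$ still diverges,
alters the coefficients on that set, and applies Aleksandrov's theorem \cite{Al}
on pseudocontinuation of gap series.

Our proof, given in Section \ref{sec2}, needs none of these steps. The idea is
to replace the set of non-cyclic vectors by the smaller set
$$K=\{f\in H^2:\ 1\notin E_f\}.$$
Some power of $B$ carries any given non-cyclic vector into $K$. On the other
hand, an element of $K$ is determined by any tail of its coefficient sequence,
and so $K$ has probability zero in case (i). The only tools are an orthogonal
projection, Fubini's theorem and the Borel--Cantelli lemma. The complete proof
consists of Lemmas \ref{l1} and \ref{l2} and the few lines that follow them.

The individual devices are classical. Lemma \ref{l1} is a product measure
version of Vitali's argument that a measurable set of coset representatives must
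be null. In Lemma \ref{l2}, projecting the constant $1$ is the
Helson--Lowdenslager approach to Beurling's theorem (see \cite{H}), and
multiplying two annihilating functions is a standard way to see that non-cyclic
vectors form a linear space, a fact from \cite{DSS}. What appears to be new is
the use of the set $K$ to combine them.

The rest of the paper is not needed for Theorem \ref{t1}. It shows that gap
series can also be removed from the other theorems of \cite{AP}. We treat
pseudocontinuation into the whole exterior at the end of Section \ref{sec2}, and
pseudocontinuation across an arc in Section \ref{sec3}.

\section{Cyclicity and pseudocontinuation into the exterior disk}\label{sec2}

We identify a power series with its sequence of coefficients, a point of
$\CC^{\ZZ_+}$. Borel sets of power series refer to the product topology. From
now on $F=\sum X_nz^n$ has independent coefficients, and $\epsilon_n$ is given
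by \eqref{e1}.

Let $f$ be analytic in $r\DD$, and let $I$ be an open arc of the circle $r\TT$
or the whole circle. A domain $D\subset\hat\CC\setminus\overline{r\DD}$ is
\emph{adjacent} to $I$ if $r\DD\cup I\cup D$ is open. A
\emph{pseudocontinuation} of $f$ across $I$ into such a domain is a quotient
$u/v$, with $u,v\in H^\infty(D)$ and $v\not\equiv0$, which has the same
non-tangential limits as $f$ almost everywhere on $I$. Theorem \ref{t1} has the
following companion, in which $F$ need not belong to $H^2$.

\begin{theorem}[\cite{AP}]\label{t2}
Let $0<r<\infty$, and let $F$ converge in $r\DD$ almost surely.

a) If $\sum\epsilon_n=\infty$, then almost surely $F$ has no pseudocontinuation
across $r\TT$ into $\hat\CC\setminus\overline{r\DD}$.

b) If $\sum\epsilon_n<\infty$, then $F$ almost surely differs by a polynomial
from a non-random power series $F_0$.
\end{theorem}

We begin with the two lemmas that give Theorem \ref{t1}. The first is
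probabilistic and serves for both theorems. The second is deterministic.

\begin{lemma}\label{l1}
Let $A$ be a Borel set of power series, no two of which differ by a non-zero
polynomial. If $\sum\epsilon_n=\infty$, then $P(F\in A)=0$.
\end{lemma}

\begin{proof}
Once $X_{m+1},X_{m+2},\dots$ are fixed, at most one value of the vector
$(X_0,\dots,X_m)$ puts $F$ in $A$. By independence and Fubini's theorem,
$$P(F\in A)\le\prod_{n=0}^m(1-\epsilon_n),$$
and the product tends to $0$ as $m\to\infty$.
\end{proof}

\begin{lemma}\label{l2}
The set $K=\{f\in H^2:1\notin E_f\}$ is Borel, and no two of its elements differ
by a non-zero polynomial.
\end{lemma}

\begin{proof}
The $H^2$ norm is a Borel function of the coefficients. Hence so is
$\dist(1,E_f)=\inf_q\|1-q(B)f\|$, where $q$ runs over the polynomials with
coefficients in $\mathbb{Q}+i\mathbb{Q}$. Thus $K$ is Borel.

Let $f\in K$, and let $g$ be the orthogonal projection of $1$ onto $E_f^\perp$.
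Since $E_f$ is invariant under $B$, the space $E_f^\perp$ is invariant under
multiplication by $z$. Therefore
$$g(0)=\langle g,1\rangle=\|g\|^2>0,\qquad
\langle z^ng,g\rangle=\langle z^ng,1\rangle=0\quad(n\ge1).$$
So $g,zg,z^2g,\dots$ are pairwise orthogonal vectors of equal norm in
$E_f^\perp$. It follows that $hg=\sum\hat h(n)z^ng$ belongs to $E_f^\perp$ for
every $h\in H^2$.

Now let $f_1,f_2\in K$, with corresponding functions $g_1,g_2$. The product
$g_1g_2$ is orthogonal to both $E_{f_1}$ and $E_{f_2}$. If $f_1-f_2$ were a
non-zero polynomial of degree $d$, then $g_1g_2$ would be orthogonal to the
non-zero constant $B^df_1-B^df_2$. This is impossible, since
$g_1(0)g_2(0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(i) Suppose that $f\in H^2$ is not cyclic. Write a non-zero element of
$E_f^\perp$ as $z^Nh$ with $h(0)\ne0$. Then $h$ is orthogonal to $B^nB^Nf$ for
all $n\ge0$ but not to $1$, so $B^Nf\in K$. However, for each $N$, Lemmas
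\ref{l1} and \ref{l2} applied to the series $B^NF=\sum_nX_{N+n}z^n$ give
$P(B^NF\in K)=0$. Hence $F$ is almost surely cyclic.

(ii) Choose $a_n$ with $P(X_n\ne a_n)=\epsilon_n$, and let $F_0=\sum a_nz^n$. By
the Borel--Cantelli lemma, $F-F_0$ is almost surely a polynomial. In particular
$F_0\in H^2$.
\end{proof}

For Theorem \ref{t2}, the role of $K$ is taken by the series whose
pseudocontinuation vanishes at infinity. We first put the matching of boundary
values in a convenient form. Let $D$ be adjacent to $I\subset\TT$, and let
$t_j=1-2^{-j}$. Write $f\sim(u,v)$ if $f$ is analytic in $\DD$,
$u,v\in H^\infty(D)$, $v\not\equiv0$, and
\begin{equation}\label{e2}
\lim_{j\to\infty}\bigl[f(t_j\zeta)\,v(\zeta/t_j)-u(\zeta/t_j)\bigr]=0
\quad\text{for a.e. }\zeta\in I.
\end{equation}
This holds whenever $u/v$ is a pseudocontinuation of $f$ across $I$. Let
$\Hol(D)$ be the Polish space of analytic functions on $D$, with the topology of
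locally uniform convergence. For $W\subset\Hol(D)^2$ put
$$K_W=\{f:\ f\sim(u,v)\text{ for some }(u,v)\in W\}.$$

\begin{lemma}\label{l3}
a) If $f_1\sim(u_1,v_1)$, $f_2\sim(u_2,v_2)$ and $p=f_1-f_2$ is a polynomial,
then $p=u_1/v_1-u_2/v_2$ in $D$.

b) If $W$ is Borel and $\mu$ is a Borel probability measure on $\CC^{\ZZ_+}$,
then $K_W$ is the union of a Borel set and a $\mu$-null set.
\end{lemma}

\begin{proof}
a) Put $\Phi=pv_1v_2-u_1v_2+u_2v_1$. Multiply \eqref{e2} for $f_1$ by
$v_2(\zeta/t_j)$ and \eqref{e2} for $f_2$ by $v_1(\zeta/t_j)$, and subtract. As
$p$ is continuous, we get $\Phi(\zeta/t_j)\to0$ for a.e.\ $\zeta\in I$. The
domain $D$ contains an annular sector based on a subarc of $I$, and $\Phi$ is
bounded there. A bounded analytic function in such a sector has non-tangential
limits almost everywhere, and it vanishes identically if they are zero on a set
of positive length \cite[Chapter 10]{D}. Thus $\Phi\equiv0$.

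b) The expression in brackets in \eqref{e2} is a Borel function of
$(f,u,v,\zeta)$. By Fubini's theorem, the measure of the set of $\zeta\in I$ at
which it does not tend to $0$ is a Borel function of $(f,u,v)$. Hence the
triples with $f\sim(u,v)$ and $(u,v)\in W$ form a Borel set, and $K_W$ is its
projection. Now apply Lusin's theorem: a projection of a Borel subset of a
product of Polish spaces is measurable for the completion of every Borel
probability measure \cite[Theorem 21.10]{Ke}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Part b) follows from the Borel--Cantelli lemma as before. In part a) we may take
$r=1$, because replacing $X_n$ by $r^nX_n$ does not change $\epsilon_n$. Let
$I=\TT$, $D=\hat\CC\setminus\overline\DD$ and
$$W=\{(u,v):\ u(\infty)=0,\ v(\infty)\ne0\}.$$
If two elements of $K_W$ differ by a polynomial, then by Lemma \ref{l3}\,a) that
polynomial vanishes at infinity, so it is zero. Lemmas \ref{l1} and
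\ref{l3}\,b) now give $P(B^NF\in K_W)=0$ for every $N$.

If $f$ has a pseudocontinuation $G$ into $D$, then $B^Nf$ has the
pseudocontinuation
$$z^{-N}\Bigl(G(z)-\sum_{n<N}\hat f(n)z^n\Bigr).$$
Since $G$ has at most a pole at infinity, this function vanishes there for large
$N$. Writing it as a quotient of bounded functions and cancelling their common
zero at infinity, if any, we see that $B^Nf\in K_W$. This proves a).
\end{proof}

\section{Pseudocontinuation across an arc}\label{sec3}

By the zero-one law, the radius of convergence of $F$ is almost surely equal to
a constant $r_F$. When $0<r_F<\infty$, we call $F$ \emph{non-continuable} if,
with probability one, there is no arc of $r_F\TT$ across which $F$ has a
pseudocontinuation. The next statement combines the two local theorems of
\cite{AP}.

\begin{theorem}[\cite{AP}]\label{t3}
Let $0<r_F<\infty$. Then one of the following holds:

1) $F$ is non-continuable;

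2) for some non-random series $F_0$ we have $r_{F-F_0}>r_F$, and $F-F_0$ is
either almost surely entire or non-continuable.

If $X_n$ and $-X_n$ have the same distribution for each $n$, then 1) holds.
\end{theorem}

Two steps below, the division of the indices into residue classes and the choice
of $F_0$ as a sample of $F$, come from the proof of Ryll-Nardzewski's theorem in
\cite{K} and are also used in \cite{AP}. In place of Aleksandrov's theorem we
use the argument of Lemma \ref{l1}, with small disks instead of points.

\begin{lemma}\label{l4}
If $0<r_F<\infty$ and 1) fails, then $r_{F-F_1}>r_F$ for some non-random series
$F_1$.
\end{lemma}

\begin{proof}
Take $r_F=1$. Suppose that a series has a pseudocontinuation $u/v$ across
$I\subset\TT$ into $D$. After shrinking $I$ and $D$, we may assume that $D$ is
an annular sector based on $I$, with rational radii and angles. It contains a
closed arc $\gamma$ of a circle $R\TT$, again with rational radius and angles,
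on which $v$ has no zeros. Multiplying $u$ and $v$ by a constant, we find a
positive integer $C$ such that $(u,v)$ belongs to
$$W=\{(u,v):\ |u|\le C\text{ and }|v|\ge1\text{ on }\gamma\}.$$
There are countably many choices of $(I,D,\gamma,C)$. As 1) fails, Lemma
\ref{l3}\,b) shows that one of the corresponding sets $K_W$ contains a Borel set
$A$ with $P(F\in A)>0$.

Choose $m$ so that $\gamma$ subtends an angle of at least $2\pi/m$, and let
$\Lambda\subset\ZZ_+$ be a finite subset of one residue class modulo $m$.
Suppose that two elements of $A$ differ by $p=\sum_{n\in\Lambda}c_nz^n$. By
Lemma \ref{l3}\,a), $|p|\le2C$ on $\gamma$. Since $|p|$ is invariant under
rotation by $2\pi/m$, this bound holds on all of $R\TT$. Hence
$|c_n|\le\delta_n:=2CR^{-n}$.

Thus, once the $X_n$ with $n\notin\Lambda$ are fixed, the values of
$(X_n)_{n\in\Lambda}$ that put $F$ in $A$ lie in a product of closed disks of
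radii $\delta_n$. By independence and Fubini's theorem,
$$0<P(F\in A)\le\prod_{n\in\Lambda}(1-\eta_n),\qquad
\eta_n=\inf_{a\in\CC}P(|X_n-a|>\delta_n).$$
Therefore $\sum\eta_n$ converges over each residue class, and so over $\ZZ_+$.
Choose $a_n$ with $P(|X_n-a_n|>\delta_n)\le\eta_n+2^{-n}$, and put
$F_1=\sum a_nz^n$. The Borel--Cantelli lemma gives $r_{F-F_1}\ge R>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\tilde F$ be an independent copy of $F$, and put $\rho=r_{F-\tilde F}$.
Since $F-\tilde F=(F-F_1)-(\tilde F-F_1)$, we have
\begin{equation}\label{e3}
r_{F-F_1}\le\rho\quad\text{for every non-random }F_1.
\end{equation}
By Fubini's theorem, almost every sample $F_0$ of $\tilde F$ satisfies
$r_{F-F_0}=\rho$. Fix such an $F_0$.

If 1) fails, then $\rho>r_F$ by Lemma \ref{l4} and \eqref{e3}. If moreover
$\rho<\infty$, then $F-F_0$ is non-continuable, since otherwise Lemma \ref{l4}
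applied to $F-F_0$ would contradict \eqref{e3}. So 2) holds.

In the symmetric case $-F-F_0$ has the same distribution as $F-F_0$. The
identity $2F=(F-F_0)-(-F-F_0)$ then gives $r_F\ge\rho$, so 1) cannot fail.
\end{proof}

\end{document}
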